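\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\begin{center}
{\Large\bf Rotating black holes with anisotropic matter\\ obeying a fixed equation of state}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct rotating charged black holes surrounded by anisotropic matter that satisfies $p_r=-\varepsilon$ and $p_\perp=w\varepsilon$ at every point. The Newman-Janis geometries lose the second relation as soon as they rotate, unless $w=1$. The new black holes solve all the field equations of a covariant action, and their hair is a conserved charge. We prove that they exist for every $w>0$ and every subextremal spin and electric charge when the hair parameter is sufficiently small. They are not in closed form, but no expansion in the spin is made and the backreaction is included exactly. For $w>1/2$ they obey the standard first law and a linear Smarr relation. As $w\to1/2$, the extractable fraction of their mass tends to one while the dominant energy condition holds.
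\end{abstract}

\section{Introduction}

Astrophysical black holes spin, often rapidly, and they are surrounded by matter. A useful model of such matter should be the same substance whether or not the hole rotates.

A widely used model is the anisotropic matter whose radial pressure and two equal transverse pressures are
\begin{equation}
p_r=-\varepsilon,\qquad p_\perp=w\varepsilon, \label{eos}
\end{equation}
with constant $w$. Its static black hole \cite{Kiselev,ChoKim} has
\begin{equation}
-g_{tt}=g^{rr}=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{K}{r^{2w}},\qquad
8\pi\varepsilon=\frac{\eta}{r^{2+2w}}, \label{static}
\end{equation}
where $\eta=r_o^{2w}=(1-2w)K$. Throughout, $\varepsilon$, $p_r$ and $p_\perp$ exclude the Maxwell field.

Kim, Lee, Lee and Lee \cite{KLLL} applied the Newman-Janis (NJ) algorithm to Eq.~\eqref{static} and studied the thermodynamics and energy extraction of the resulting geometry; see also \cite{NJothers}. The matter is read off from the Einstein tensor, and it has
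\begin{equation}
\frac{p_\perp}{\varepsilon}=w-(1-w)\frac{a^2\cos^2\theta}{r^2}. \label{NJeos}
\end{equation}
Thus the equation of state depends on the position and on the spin. At the poles of a rapidly rotating horizon the ratio is close to $2w-1$, however small $K$ is.

Changing the radial function of the metric does not remove this defect. Beltracchi and Gondolo \cite{BG} showed that the only relation between $\varepsilon$ and $p_\perp$ allowed in this class of rotating metrics is $(\varepsilon-p_\perp)^2={\rm const}\times\varepsilon$. The angle dependence was also discussed in \cite{KimLee}. Power-law electrodynamics provides an action for the static solution \cite{power}, but the NJ algorithm does not in general preserve nonlinear field equations \cite{slow}. Rotating solutions of nonlinear electrodynamics have been obtained in expansions in the spin \cite{slow,ModMax} and in closed form for a special theory \cite{Garcia}. Spinning holes in an Einstein cluster, which is a different anisotropic fluid, have been found numerically \cite{FC}. We know of no published solution with finite spin that satisfies Eq.~\eqref{eos} for $w>0$, $w\neq1$.

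In this paper we construct such solutions in two steps. We first solve the nonlinear matter equation on an arbitrary subextremal Kerr-Newman background. This step has no small parameter. We then include the gravity of the matter by the implicit function theorem. The plan of the second step follows the work of Chodosh and Shlapentokh-Rothman on scalar hair \cite{CSR}: one solves a reduced elliptic system, treats its singular coefficients as those of higher-dimensional Laplacians, and recovers the remaining equations afterwards.

Section~\ref{sec2} gives the action and states the result. The solution is constructed in Sec.~\ref{sec3}, and its geometry is established in Sec.~\ref{sec4}. Sections~\ref{sec5} and \ref{sec6} treat thermodynamics and energy extraction. Section~\ref{sec7} contains a summary.

\section{A rotating black hole}\label{sec2}

\subsection{The action and the energy-momentum tensor}

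Besides the Maxwell field $F=dA$, we introduce a second field strength $H=dC$ and a clock field $\tau$ with timelike gradient, of the kind used in \cite{BPS}. Let $u_\mu$ be the unit normal to the surfaces of constant $\tau$, and let $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. With $G=1$, we take
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-F_{\mu\nu}F^{\mu\nu}-2{\cal B}^{1+w}\right],\qquad
{\cal B}^2=\tfrac12h^{\mu\alpha}h^{\nu\beta}H_{\mu\nu}H_{\alpha\beta}. \label{action}
\end{equation}
The only parameter of this action is $w$.

Let $n^\mu$ be the unit vector along the magnetic part of $H$. A variation of the metric gives $\delta h^{\mu\nu}=h^\mu_\alpha h^\nu_\beta\,\delta g^{\alpha\beta}$, and hence $\delta({\cal B}^2)={\cal B}^2(h_{\mu\nu}-n_\mu n_\nu)\delta g^{\mu\nu}$. The last term of the action therefore has
\begin{equation}
T_{\mu\nu}=\varepsilon\,(u_\mu u_\nu-n_\mu n_\nu)+w\varepsilon\,(h_{\mu\nu}-n_\mu n_\nu),\qquad
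8\pi\varepsilon={\cal B}^{1+w}. \label{T}
\end{equation}
Equation~\eqref{eos} holds for every configuration, with $n^\mu$ as the radial direction. By diffeomorphism invariance, the equation for $\tau$ follows from the other field equations.

\subsection{The reduced equations}

We work on the half strip $x\geq0$, $0\leq\theta\leq\pi$, with the horizon at $x=0$. We write $s=\sin\theta$, and $\nabla$ is the flat gradient in $(x,\theta)$. The ansatz is
\begin{align}
ds^2&=-N^2dt^2+e^{2U}(d\phi-\omega\,dt)^2+e^{2\mu}(dx^2+d\theta^2),\nonumber\\
A&=A_t\,dt+\chi_2\,d\phi,\qquad H=q\,d\psi\wedge d\phi,\qquad \tau=t. \label{ansatz}
\end{align}
Here $\psi=-1$ at $\theta=0$ and $\psi=1$ at $\theta=\pi$, so that $4\pi q$ is the conserved flux of $H$. We define
\begin{equation}
W=Ne^U,\quad \gamma=\mu+U,\quad \eta=|q|^{1+w},\quad
\sigma=8\pi\varepsilon e^{2\mu}=\eta\,e^{(1-w)\gamma-2U}|\nabla\psi|^{1+w}.
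\end{equation}

The new term in the action does not contain $\omega$ or $A$. We may therefore replace $\omega$ and $A_t$ by the usual twist and electric potentials $v$ and $\chi_1$ \cite{harmonic}:
\begin{align}
\Theta&=dv-2\chi_2\,d\chi_1,\qquad d\omega=2We^{-4U}(\Theta_x\,d\theta-\Theta_\theta\,dx),\nonumber\\
dA_t+\omega\,d\chi_2&=We^{-2U}(\chi_{1,\theta}\,dx-\chi_{1,x}\,d\theta). \label{dual}
\end{align}
Put $\chi=\chi_1+i\chi_2$. The map $X=(U,v,\chi)$ takes values in the complex hyperbolic plane, whose metric
\begin{equation}
\langle dX,dX\rangle=dU^2+e^{-4U}(dv-2\chi_2d\chi_1)^2+e^{-2U}|d\chi|^2
\end{equation}
has negative curvature. The reduced Lagrangian is the Einstein-Maxwell one, $\nabla W\cdot\nabla\gamma-W|\nabla X|^2$, plus the matter term $-W\sigma$. Its equations are
\begin{align}
&\nabla^2W+(1-w)\sigma W=0,\label{eW}\\
&W^{-1}\nabla\cdot(W\nabla U)+2e^{-4U}|\Theta|^2+e^{-2U}|\nabla\chi|^2+\sigma=0,\label{eU}\\
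&\nabla\cdot(We^{-2U}\nabla\chi)+2iWe^{-4U}\Theta\cdot\nabla\chi=0,\label{echi}\\
&\nabla\cdot(We^{-4U}\Theta)=0,\label{ev}\\
&\nabla^2\gamma+|\nabla X|^2+\sigma=0,\label{egam}\\
&\nabla\cdot\left(We^{(1-w)\gamma-2U}|\nabla\psi|^{w-1}\nabla\psi\right)=0.\label{epsi}
\end{align}
Equation~\eqref{ev} and the real part of Eq.~\eqref{echi} are the integrability conditions for $\omega$ and $A_t$. The trace-free part of the Einstein equations in the $(x,\theta)$ plane is a constraint. With $\zeta=x+i\theta$ and $\partial=\partial/\partial\zeta$, it reads
\begin{equation}
{\cal C}\equiv2\,\partial W\partial\gamma-\partial^2W-2W\langle\partial X,\partial X\rangle
-(1+w)W\sigma\frac{(\partial\psi)^2}{|\nabla\psi|^2}=0. \label{con}
\end{equation}
The other components of the Einstein, $A$ and $C$ equations vanish identically for the ansatz~\eqref{ansatz}.

\subsection{The family of solutions}

We separate the behavior at the axis, the horizon and infinity by writing, with $c>0$,
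\begin{align}
W&=c\,s\sinh x\,e^{b}, & U&=\ln(c\,s\cosh x)+\tilde U,\nonumber\\
\mu&=\ln(c\cosh x)+\tilde\mu, & \chi&=-Q\cos\theta+s^2\tilde\chi,\label{vars}\\
v&=J(\cos^3\theta-3\cos\theta)+s^4\tilde v, & \psi&=-\cos\theta+s^2f.\nonumber
\end{align}
The unknowns $b,\tilde U,\tilde\mu,\tilde\chi,\tilde v,f$ are to vanish at infinity and to be even under reflection in each side of the strip. Then $J$ is the total angular momentum and $Q$ the electric charge.

Each triple $(c,J,Q)$ determines one subextremal Kerr-Newman black hole through $c^2=M_0^2-a^2-Q^2$ and $a=J/M_0$, and all of them arise in this way. Put $r=M_0+c\cosh x$, $\rho^2=r^2+a^2\cos^2\theta$ and $\Sigma=(r^2+a^2)^2-a^2c^2s^2\sinh^2x$. That solution has $\eta=b=0$ and
\begin{align}
e^\mu&=\rho,\qquad e^U=\frac{s\sqrt\Sigma}{\rho},\qquad
\chi=\frac{Q}{\rho^2}\left[-(r^2+a^2)\cos\theta+iars^2\right],\nonumber\\
\tilde v&=-a^3\cos\theta\left(\frac{M_0}{\rho^2}+\frac{Q^2r}{\rho^4}\right). \label{KN}
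\end{align}
Its functions $\tilde U,\tilde\mu,\tilde\chi,\tilde v$ are smooth, even and $O(e^{-x})$ with all derivatives.

Our main result, proved in Secs.~\ref{sec3} and \ref{sec4}, is the following.

\medskip
{\it Let $(c,J,Q,w)$ range over any compact set on which $c>0$ and $w>0$, and fix $\beta$ such that $0<\beta<\min(1,2w)$ on that set. There is $\eta_0>0$ such that the field equations of the action~\eqref{action} have a family of solutions~\eqref{ansatz}, smooth in $(c,J,Q,w,\eta)$ for $0\leq\eta<\eta_0$, with these properties.
\begin{enumerate}
\item The metric, $F$, $H$ and $T_{\mu\nu}$ are smooth in the exterior, on the axis, and up to a nondegenerate Killing horizon. The metric approaches the flat one as $r^{-\beta}$.
\item For $\eta>0$, the density is positive and Eq.~\eqref{eos} holds everywhere, including the horizon.
\item The solution is the Kerr-Newman black hole for $\eta=0$, and the static black hole of \cite{Kiselev,ChoKim} for $J=0$.
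\end{enumerate}}

\noindent The proof also covers $-\eta_0<\eta<0$, which corresponds to reversing the sign of the matter action.

\section{Construction of the solution}\label{sec3}

\subsection{Function spaces}

Let $C^k_\beta$ be the space of even functions $y$ such that $y\cosh^\beta x$ has finite H\"older norm $C^{k,1/2}$. If $y\in C^2_\beta$, then $y_\theta/s$ and $y_x\coth x$ belong to $C^0_\beta$, as one sees from $y_\theta/\theta=\int_0^1y_{\theta\theta}(x,z\theta)\,dz$. The operators
\begin{equation}
L_{j,k}=\partial_x^2+j\coth x\,\partial_x+\partial_\theta^2+k\cot\theta\,\partial_\theta
\end{equation}
have smooth bounded coefficients when even functions are viewed as rotationally invariant functions on $\mathbb R^{j+1}\times S^{k+1}$. Here $x$ is the radius, $\theta$ is the polar angle, and $\mathbb R^{j+1}$ is given a metric with a cylindrical end. The horizon and the axis are then interior points, where the maximum principle and the Schauder estimates \cite{GT} apply.

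We use the following fact several times. Let $L$ be an invariant, uniformly elliptic operator on such a space with bounded $C^{1/2}$ coefficients. If
\begin{equation}
\limsup_{x\to\infty}\ \sup_\theta\ e^{\beta x}Le^{-\beta x}<0, \label{fred}
\end{equation}
then $L:C^2_\beta\to C^0_\beta$ is Fredholm of index zero. Indeed, conjugate $L$ by the weight and subtract a large function of compact support. The zeroth-order coefficient is then below a negative constant, so the operator is invertible by the maximum principle and the Schauder estimates. The subtracted term is compact. More generally, every first-order operator with decaying coefficients is compact between these spaces.

\subsection{The matter field on a Kerr-Newman background}\label{sec32}

Define $P\geq0$, an angle $\alpha$, and unit vectors $m,n$ in the $(x,\theta)$ plane by
\begin{equation}
\nabla\psi=sP\,m,\qquad m=(-\sin\alpha,\cos\alpha),\qquad n=(\cos\alpha,\sin\alpha).
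\end{equation}
The vector $n$ gives the radial direction of Eq.~\eqref{T}. In terms of $f$,
\begin{equation}
P\cos\alpha=1+2f\cos\theta+sf_\theta,\qquad P\sin\alpha=-sf_x. \label{Pa}
\end{equation}
Equation~\eqref{epsi} is of $p$-Laplace type and degenerates where $P=0$. Interior critical points of such planar equations were studied in \cite{AS}. Here we need a positive lower bound for $P$ that also holds on the axis and the horizon, where the weight is singular.

We call $f\in C^2_\beta$ admissible if $P>0$ on the closed strip. This is an open condition, since $P\to1$ at infinity. For admissible $f$ we choose the continuous branch of $\alpha$ that vanishes at infinity. The boundary of the strip is connected and $\sin\alpha=0$ on it. Hence $\alpha=0$ on the boundary.

Put $\ell=b+(1-w)\tilde\mu-(1+w)\tilde U$ and $D=\coth x-2w\tanh x$. Equation~\eqref{epsi} is equivalent to
\begin{equation}
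(n^in^j+w\,m^im^j)\psi_{,ij}+D\psi_x-w\cot\theta\,\psi_\theta+\nabla\ell\cdot\nabla\psi=0. \label{nondiv}
\end{equation}
Dividing by $s^2$ and using Eq.~\eqref{Pa}, we obtain
\begin{align}
&{\cal L}f+(1-w)\left[\sin^2\!\alpha\,(f_{\theta\theta}-f_{xx})+\sin2\alpha\,f_{x\theta}\right]
+\ell_xf_x+\frac{\ell_\theta}{s}P\cos\alpha\nonumber\\
&\qquad=(1-w)\left[3\cos\theta+(2+4\cos^2\theta)f\right]\frac{f_x^2}{P^2}, \label{ef}
\end{align}
where ${\cal L}=\partial_x^2+D\partial_x+w(\partial_\theta^2+3\cot\theta\,\partial_\theta-2)$. This is a quasilinear equation on $\mathbb R^2\times S^4$, and the eigenvalues of its principal part are $1$ and $w$.

We now show that {\it if $\ell$ is smooth, even and $O(e^{-x})$ with all derivatives, then Eq.~\eqref{ef} has exactly one admissible solution, and its linearization there is invertible.} In particular, this applies to the background~\eqref{KN}.

\paragraph{Linearization and uniqueness.}
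The linearization at an admissible solution approaches $\cal L$ at infinity, and $e^{\beta x}{\cal L}e^{-\beta x}\to(\beta-1)(\beta+2w)<0$. Its index is therefore zero. If $\delta f$ is in its kernel, then $s^2\delta f$ solves the linearization of Eq.~\eqref{nondiv}, which has no zeroth-order term. It vanishes on the axis and at infinity, and the horizon is interior in $\mathbb R^2\times(0,\pi)$. The maximum principle gives $\delta f=0$. The same argument applies to the difference of two admissible solutions.

For existence, we replace $\ell$ by $z\ell$ with $0\leq z\leq1$. At $z=0$ the solution is $f=0$. The set of $z$ with an admissible solution is open by the implicit function theorem. It is also closed, by local compactness, once we bound $\|f\|_{C^2_\beta}$ and $1/P$ uniformly. We derive these bounds next. We keep writing $\ell$ for $z\ell$, and $C$ denotes constants independent of $z$.

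\paragraph{An energy estimate for the angle.}
Let the subscripts $m$ and $n$ denote directional derivatives, so that $\nabla\cdot n=\alpha_m$ and $\nabla\cdot m=-\alpha_n$. The identity $\nabla\cdot(sPn)=0$ and Eq.~\eqref{epsi} give
\begin{equation}
(\ln P)_n=-\alpha_m-\cot\theta\sin\alpha,\qquad
w(\ln P)_m=\alpha_n+D\sin\alpha-\ell_m. \label{first}
\end{equation}
Consequently the vector
\begin{equation}
Z=w(\alpha_m+\cot\theta\sin\alpha)\,m+(\alpha_n+D\sin\alpha-\ell_m)\,n
\end{equation}
equals $w(\partial_\theta\ln P,-\partial_x\ln P)$ and is divergence free. With $\Lambda(\alpha)=\int_0^\alpha\sin^2y\,dy$, direct differentiation shows that
\begin{align}
Z\cdot\nabla\alpha&=w\alpha_m^2+\alpha_n^2-\ell_m\alpha_n
+\frac12\left(\frac{w}{s^2}-D'\right)\sin^2\!\alpha+\nabla\cdot Y,\label{key}\\
Y&=\left(\tfrac12D\sin^2\!\alpha-w\Lambda\cot\theta,\ \ \tfrac12w\cot\theta\sin^2\!\alpha+D\Lambda\right).\nonumber
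\end{align}
Since $-D'=\sinh^{-2}x+2w\sech^2x>0$, the singular terms from both the axis and the horizon have the favorable sign.

We extend $\alpha$ to the plane by odd reflection. Let $d$ be the distance to the lines $x=0$ and $\theta\in\pi\mathbb Z$, on which $\alpha$ vanishes. We have $|Y|\leq C\alpha^2/d$, so $Y$ vanishes on these lines, and $|Z|\leq C(|\nabla\alpha|+|\alpha|/d+|\nabla\ell|)$. Testing $\nabla\cdot Z=0$ with $\xi^2\alpha$, for a cutoff $\xi\geq0$, gives
\begin{equation}
\int\xi^2|\nabla\alpha|^2\leq C\int\left(\xi^2|\nabla\ell|^2+\alpha^2|\nabla\xi|^2+\xi|\nabla\xi|\frac{\alpha^2}{d}\right). \label{cacc}
\end{equation}
On the strip we may take $\xi=e^{\nu_0x}$ with $0<\nu_0<\beta$, because each admissible solution decays as $e^{-\beta x}$. Hardy's inequality gives $\int\xi^2\alpha^2/d^2\leq C\int\xi^2|\nabla\alpha|^2$. For small $\nu_0$, the last two terms of Eq.~\eqref{cacc} can therefore be absorbed. Together with Eq.~\eqref{first}, this yields
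\begin{equation}
\int e^{2\nu_0x}\left(|\nabla\alpha|^2+|\nabla\ln P|^2\right)dx\,d\theta\leq C. \label{H1}
\end{equation}

\paragraph{Pointwise bounds.}
We use the hole-filling argument of Widman \cite{Widman}. Let ${\cal D}(\varrho)$ be the integral of $|\nabla\alpha|^2$ over a disc $B_\varrho$ of radius $\varrho$. It is bounded for $\varrho\leq4$ by Eq.~\eqref{H1}.

Suppose first that the center lies on one of the lines, and let $\varrho\leq1$. Take $\xi=1$ on $B_{2\varrho}$ and $\xi=0$ outside $B_{3\varrho}$. The right side of Eq.~\eqref{cacc} is at most
\begin{equation}
C\varrho^2+C\int_{B_{3\varrho}\setminus B_{2\varrho}}\frac{\alpha^2}{d^2}
\leq C\varrho^2+C\left[{\cal D}(4\varrho)-{\cal D}(\varrho)\right].
\end{equation}
Here we used Hardy's inequality normal to the lines where $d<\varrho/2$. Elsewhere we used Poincar\'e's inequality on circles about the center, each of which contains a zero of $\alpha$. It follows that ${\cal D}(\varrho)\leq\frac{C}{1+C}{\cal D}(4\varrho)+\varrho^2$. Iteration gives ${\cal D}(\varrho)\leq C\varrho^{4\nu}$ for some $\nu\in(0,1/2)$.

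Next let the center be at distance $d_0>0$ from the lines, and let $\varrho\leq d_0/4$. On $B_{2\varrho}$ we have $Z=w\alpha_mm+\alpha_nn+O(1/d_0)$. We test with $\xi^2(\alpha-\bar\alpha)$, where $\bar\alpha$ is the mean over $B_{2\varrho}\setminus B_\varrho$, and find
\begin{equation}
{\cal D}(\varrho)\leq C\left[{\cal D}(2\varrho)-{\cal D}(\varrho)\right]+C\varrho^2/d_0^2.
\end{equation}
After decreasing $\nu$ if necessary, this gives ${\cal D}(\varrho)\leq C(\varrho/d_0)^{4\nu}$. The first case also gives ${\cal D}(\varrho)\leq Cd_0^{4\nu}$. The geometric mean of the two bounds is ${\cal D}(\varrho)\leq C\varrho^{2\nu}$. For $\varrho>d_0/4$, this bound follows from the first case alone.

By Morrey's lemma \cite[Theorem 7.19]{GT}, $\alpha$ is uniformly H\"older continuous with exponent $\nu$. In particular $|\alpha|\leq Cd^\nu$. Equation~\eqref{first} then gives $\int_{B_\varrho}|\nabla\ln P|\leq C\varrho^{1+\nu}$, so $\ln P$ is uniformly H\"older continuous too. Both functions vanish at infinity. By Eq.~\eqref{H1}, their $L^2$ norms on $[x,x+1]\times[0,\pi]$ are therefore at most $Ce^{-\nu_0x}$. Hence $\alpha$ and $\ln P$ are bounded in $C^\nu$ and tend to zero at infinity uniformly in $z$. This proves $1/C\leq P\leq C$.

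\paragraph{Bounds on $f$.}
Integrating Eq.~\eqref{Pa} from either half of the axis, we have
\begin{equation}
s^2f=\int_0^\theta(P\cos\alpha-1)\sin\theta'\,d\theta'=-\int_\theta^\pi(P\cos\alpha-1)\sin\theta'\,d\theta'.
\end{equation}
Thus $f$ is also bounded in $C^\nu$ and tends to zero uniformly. The principal coefficients of Eq.~\eqref{ef} are bounded in $C^\nu(\mathbb R^2\times S^4)$, because $\alpha$ vanishes where the polar coordinates degenerate. The Schauder estimate and interpolation with the $C^\nu$ bound give
\begin{equation}
\|f\|_{C^{2,\nu}}\leq C\left(1+\|f\|_{C^1}\|f\|_{C^{1,\nu}}\right)\leq C\left(1+\|f\|_{C^{2,\nu}}^{1-\nu/2}\right).
\end{equation}
So $f$ is bounded in $C^{2,\nu}$, and a second application bounds it in $C^{2,1/2}$.

Finally, we read Eq.~\eqref{ef} as a linear equation for $f$ with source $-\ell_\theta/s=O(e^{-x})$. Its coefficients approach those of $\cal L$ uniformly. For large $x$, the functions $\pm Ce^{-\beta x}$ are therefore barriers. The local Schauder estimates now bound $f$ in $C^2_\beta$, which completes the proof of existence.

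\subsection{Backreaction}

The flat Laplacian in Eq.~\eqref{egam} has a one-dimensional cokernel on decaying even functions. We therefore replace the right side of that equation by $\lambda\sech^2x$, with an unknown constant $\lambda$. We show in Sec.~\ref{sec41} that $\lambda=0$.

In the variables~\eqref{vars}, Eqs.~\eqref{eW}--\eqref{egam} become
\begin{align}
&L_{2,2}b+|\nabla b|^2+(1-w)\sigma=0,\label{r1}\\
&L_{1,1}\tilde U+\sech^2x+\nabla b\cdot\nabla U+2e^{-4U}|\Theta|^2+e^{-2U}|\nabla\chi|^2+\sigma=0,\label{r2}\\
&(L_{1,3}-2\tanh x\,\partial_x-2)\tilde\chi
+s^{-2}\left[\nabla(b-2\tilde U)+2ie^{-2U}\Theta\right]\cdot\nabla\chi=0,\label{r3}\\
&(L_{1,5}-4\tanh x\,\partial_x-4)\tilde v+s^{-4}\nabla(b-4\tilde U)\cdot\Theta\nonumber\\
&\qquad-2(\partial_x+\coth x-4\tanh x)(\tilde\chi_2\tilde\chi_{1,x})
-2s^{-1}\partial_\theta(\tilde\chi_2\chi_{1,\theta}/s)=0,\label{r4}\\
&\nabla^2(\tilde\mu+\tilde U)+(1-\lambda)\sech^2x+2\tanh x\,\tilde U_x+2\cot\theta\,\tilde U_\theta+|\nabla\tilde U|^2\nonumber\\
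&\qquad+e^{-4U}|\Theta|^2+e^{-2U}|\nabla\chi|^2+\sigma=0,\label{r5}
\end{align}
where $\sigma=\eta(c\cosh x)^{-2w}e^{\ell-b}P^{1+w}$. The quantities $\chi_x/s^2$, $\chi_\theta/s$, $\Theta_x/s^4$ and $\Theta_\theta/s^3$ are polynomials in the unknowns and their first derivatives, with smooth coefficients. Hence, for admissible $f$, Eqs.~\eqref{r1}--\eqref{r5} and \eqref{ef} define a smooth map from the parameters, $\lambda$, and the unknowns in $C^2_\beta$ into $C^0_\beta$. At $\eta=0$ this map has a zero, given by Eq.~\eqref{KN}, $\lambda=0$ and the function $f$ of Sec.~\ref{sec32}.

The derivative at this zero is block triangular in the order $b$, $(\tilde U,\tilde\chi,\tilde v)$, $(\tilde\mu,\lambda)$, $f$. Let us check that each diagonal block is invertible.
\begin{enumerate}
\item The first block is $L_{2,2}$. The limit in Eq.~\eqref{fred} is $\beta(\beta-2)<0$, and the kernel is trivial by the maximum principle.

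\item Up to compact terms, the second block is triangular in the order $\tilde U,\tilde\chi,\tilde v$. Its diagonal entries are the operators at the start of Eqs.~\eqref{r2}--\eqref{r4}. Their limits in Eq.~\eqref{fred} are $\beta(\beta-1)$, $(\beta-1)(\beta+2)$ and $(\beta-1)(\beta+4)$, so the index is zero. An element $\delta X$ of the kernel is a Jacobi field along a harmonic map into a negatively curved space. As in the black hole uniqueness theorems \cite{harmonic}, it obeys $\nabla\cdot(W\nabla|\delta X|^2)\geq0$. The function
\[
|\delta X|^2=\delta\tilde U^2+s^8e^{-4U}(\delta\tilde v-2\tilde\chi_2\delta\tilde\chi_1)^2+s^4e^{-2U}|\delta\tilde\chi|^2
\]
is $C^2$ on $\mathbb R^2\times S^2$ and vanishes at infinity. It is zero by the maximum principle.

\item The third block is $(\delta\tilde\mu,\delta\lambda)\mapsto\nabla^2\delta\tilde\mu-\delta\lambda\sech^2x$. On functions with zero $\theta$-average, the Green function decays as $e^{-|x-x'|}$, so $\nabla^2$ is invertible for $\beta<1$. For the $\theta$-average we integrate twice from infinity. Evenness at $x=0$ then fixes $\delta\lambda$ uniquely.

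\item The last block was treated in Sec.~\ref{sec32}.
\end{enumerate}
The implicit function theorem gives a locally unique solution for small $|\eta|$, smooth in all the parameters. On a compact parameter set one bound $\eta_0$ suffices. Applying the Schauder estimates repeatedly, in the order $b,\tilde U,\tilde\chi,\tilde v,\tilde\mu,f$, shows that these functions are smooth and $O(e^{-\beta x})$ with all derivatives.

\section{Geometric properties}\label{sec4}

\subsection{The remaining Einstein equations}\label{sec41}

We must show that $\lambda=0$ and ${\cal C}=0$. Put $V=\frac12W\sigma\,\partial\gamma-\frac14\partial(W\sigma)$. Equation~\eqref{eW}, Eqs.~\eqref{eU}--\eqref{ev}, and Eq.~\eqref{epsi} give, respectively,
\begin{align}
\bar\partial\left(2\partial W\partial\gamma-\partial^2W\right)&=\tfrac12\partial W\,\nabla^2\gamma-(1-w)V,\nonumber\\
\bar\partial\left(-2W\langle\partial X,\partial X\rangle\right)&=\tfrac12\partial W\,|\nabla X|^2+W\sigma\,\partial U,\\
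\bar\partial\left(-(1+w)W\sigma\frac{(\partial\psi)^2}{|\nabla\psi|^2}\right)&=\tfrac12\sigma\,\partial W-W\sigma\,\partial U+(1-w)V.\nonumber
\end{align}
Their sum is
\begin{equation}
\bar\partial{\cal C}=\tfrac12\lambda\sech^2x\;\partial W. \label{bianchi}
\end{equation}
When Eq.~\eqref{vars} is substituted into $\cal C$, the poles at $s=0$ cancel. Thus $\cal C$ is continuous on the closed strip, and ${\cal C}=O(e^{(1-\beta)x})$. With $\kappa=W_xe^{-\gamma}|_{x=0}$, its boundary values are
\begin{equation}
{\cal C}=-\tfrac i2W_\theta\,(\tilde\mu-\tilde U)_x\quad(\theta=0,\pi),\qquad
{\cal C}=\tfrac i2W_x\,\partial_\theta\ln\kappa\quad(x=0). \label{bdry}
\end{equation}
They are imaginary and vanish at the two corners.

We apply Stokes' theorem to ${\cal C}\,d\zeta/\sinh\zeta$. This form is imaginary along all three sides. Neither the corners nor infinity contribute. The real part of the resulting identity is
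\begin{equation}
\lambda\int\sech^2x\;{\rm Im}\frac{\partial W}{\sinh\zeta}\,dx\,d\theta=0.
\end{equation}
Since $W=ce^b\,{\rm Im}\cosh\zeta$ and $s\sinh x\leq|\sinh\zeta|$, we have
\begin{equation}
{\rm Im}\frac{\partial W}{\sinh\zeta}\leq-\frac c2e^b\left(1-|\nabla b|\right).
\end{equation}
This is negative for small $\eta_0$, because $b=O(\eta)$. Therefore $\lambda=0$.

Now $\cal C$ is holomorphic. Its real part vanishes on the boundary of a half strip of width $\pi$ and is $O(e^{(1-\beta)x})$. By the Phragm\'en-Lindel\"of principle, the real part is zero. So $\cal C$ is constant, and its value at the corners gives ${\cal C}=0$. All the field equations are satisfied.

\subsection{Axis and event horizon}

By Eq.~\eqref{bdry}, $\tilde\mu-\tilde U$ is constant on each half of the axis. It vanishes at infinity, so there is no conical singularity. The same equation shows that the surface gravity $\kappa>0$ is constant.

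We obtain $\omega$ and $A_t$ by integrating Eq.~\eqref{dual} from infinity. They are smooth and even, with $\omega=O(e^{-3x})$ and $A_t=O(e^{-x})$. Since $W=0$ at $x=0$, the quantities
\begin{equation}
\Omega_H=\omega|_{x=0},\qquad \Phi_H=-(A_t+\Omega_H\chi_2)|_{x=0}
\end{equation}
are constant. Let us introduce $x_\pm=xe^{\pm\kappa t}$ and $\phi'=\phi-\Omega_Ht$. Smooth even functions of $x$ are smooth functions of $x_+x_-$, and
\begin{equation}
dx^2-\kappa^2x^2dt^2=dx_+dx_-,\qquad 2\kappa x^2dt=x_-dx_+-x_+dx_-.
\end{equation}
We also have $N^2e^{-2\mu}=\kappa^2x^2+O(x^4)$ and $\omega-\Omega_H=O(x^2)$. Hence the metric and $F$ are smooth up to a bifurcate Killing horizon at $x_+x_-=0$.

The energy-momentum tensor~\eqref{T} can be written as
\begin{equation}
T=\varepsilon\left[(1+w)\Pi-g\right],\qquad
\Pi=e^{2U}(d\phi-\omega\,dt)^2+e^{2\mu}\frac{d\psi^2}{|\nabla\psi|^2}.
\end{equation}
It is smooth on the horizon and on the axis because $P>0$. For the same reason, $\varepsilon>0$ everywhere when $\eta>0$. The weak and strong energy conditions then hold, and the dominant one holds for $w\leq1$.

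A qualification is needed for the fields $\tau$ and $H$. The clock $\tau=t$ diverges at the horizon. The action contains only the projection of $H$ orthogonal to $u$, which is $q\,d\psi\wedge(d\phi-\omega\,dt)$ and is smooth there. Accordingly, the action is invariant under $C\to C+y\,d\tau$ for any function $y$. We use this freedom to replace $H$ by $q\,d\psi\wedge d\phi'$, which is the smooth representative meant in property 1.

In the exterior $N>0$, so $t$ is a time function and $x=0$ is the event horizon. At infinity, the metric differs from the flat one by $O(\hat r^{-\beta})$, where $\hat r=ce^x/2$.

\subsection{The static limit}

For $J=0$, the system restricts to $\theta$-independent $b,\tilde U,\tilde\mu$ with $\tilde\chi=\tilde v=f=0$. The restricted derivative is invertible by the same argument as before. By local uniqueness, our solution lies in this class. Regularity of the axis then gives $\tilde\mu=\tilde U$, so the solution is static and spherically symmetric, with $8\pi\varepsilon=\eta r^{-2-2w}$ and $r=e^\mu$. It is therefore the black hole~\eqref{static}, or its logarithmic version \cite{ChoKim} if $w=1/2$. This completes the proof of the result stated in Sec.~\ref{sec2}.

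\section{Thermodynamics and mass formula}\label{sec5}

Let $w>1/2$ and choose $\beta>1/2$. For a stationary metric with this falloff and with $T_{\mu\nu}$ decaying as a power faster than $\hat r^{-3}$, the ADM and Komar masses are finite and equal \cite{Komar}. In our variables,
\begin{equation}
M=\lim_{x\to\infty}\frac{\hat r}4\int_0^\pi\left[\tilde\mu-\tilde U-(\tilde\mu+\tilde U)_x\right]s\,d\theta
=\lim_{x\to\infty}\frac12\int_0^\pi e^UN_x\,d\theta. \label{mass}
\end{equation}
The temperature, the entropy and the redshifted energy of the matter are
\begin{equation}
T_H=\frac\kappa{2\pi},\qquad S=\frac\pi2\int_0^\pi e^\gamma|_{x=0}\,d\theta,\qquad
E=\int N\varepsilon\,dV=\frac14\int W\sigma\,dx\,d\theta.
\end{equation}

We derive the first law by varying the Hamiltonian constraint, as in \cite{SW}. Let $\delta$ be any variation within the family at fixed $w$. We vary Eq.~\eqref{egam}, multiply by $W$ and use the other field equations. The result is
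\begin{align}
&\nabla\cdot{\cal J}+W\sigma\frac{\delta\eta}\eta=0,\label{current}\\
&{\cal J}=W\nabla\delta\gamma-\delta\gamma\nabla W+2W\langle\nabla X,\delta X\rangle
+(1+w)W\sigma\,\delta\psi\frac{\nabla\psi}{|\nabla\psi|^2}.\nonumber
\end{align}
The outward flux of $\cal J$ has three parts.
\begin{enumerate}
\item On the horizon, ${\cal J}_x=-\kappa e^\gamma\delta\gamma$. The flux is $4T_H\delta S$.

\item On the axis $\delta\gamma=2\delta U$, so ${\cal J}_\theta=-\omega_x\delta v+2A_{t,x}\delta\chi_1$ by Eq.~\eqref{dual}. At $\theta=\pi$ we have $(v,\chi_1)=(2J,Q)$, and the signs are opposite at $\theta=0$. The flux is $4\Omega_H\delta J+4\Phi_H\delta Q$.

\item At large $x$,
\[
{\cal J}_x=-2\frac{\delta c}ce^UN_x-\hat rs\,\delta\!\left[\tilde\mu-\tilde U-(\tilde\mu+\tilde U)_x\right]+O(\hat r^{1-2\beta}).
\]
By Eq.~\eqref{mass}, the flux is $-4M\delta c/c-4(\delta M-M\delta c/c)=-4\delta M$. The limit commutes with $\delta$, because Eq.~\eqref{current} shows that the flux converges locally uniformly in the parameters.
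\end{enumerate}
With $\eta=r_o^{2w}$, we obtain
\begin{equation}
\delta M=T_H\delta S+\Omega_H\delta J+\Phi_H\delta Q+\Phi_o\delta r_o,\qquad \Phi_o=\frac{2wE}{r_o}. \label{law}
\end{equation}
The equations are invariant under a change of the unit of length, and so is the family by local uniqueness. The quantities $M,Q,r_o$ scale as a length and $S,J$ as an area. Euler's theorem gives the Smarr relation
\begin{equation}
M=2T_HS+2\Omega_HJ+\Phi_HQ+\Phi_or_o. \label{smarr}
\end{equation}
Both relations are exact in $\eta$ and $J$. They contain neither the spin-dependent prefactor nor the square root of the corresponding formulas in \cite{KLLL}. At $J=0$ we find $\Phi_o=\frac{w}{2w-1}(r_o/r_H)^{2w-1}$, which agrees with that reference.

\section{Energy extraction}\label{sec6}

As in \cite{Christodoulou,KLLL}, we measure the extractable fraction of the mass by $1-M_I/M$, where $M_I=\sqrt{S/4\pi}$ is the irreducible mass.

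For the Kerr-Newman black hole, $\partial S/\partial c>0$ at fixed $J$ and $Q$. For small $\eta$ we may therefore use $(S,J,Q,\eta)$ as parameters. Equation~\eqref{law} gives $\partial M/\partial\eta=E/\eta>0$. Thus, at every spin, the hair raises the extractable fraction above that of the Kerr-Newman black hole with the same $S$, $J$ and $Q$.

Let us estimate the gain. We write $M=M_{KN}(S,J,Q)+\eta\,{\cal E}+O(\eta^2)$, where
\begin{equation}
{\cal E}=\frac14\int_{r_H}^\infty dr\int_0^\pi d\theta\;k\,s^{-w}|\nabla\psi|^{1+w},\qquad
k=\rho^2\,\Sigma^{-(1+w)/2},
\end{equation}
and $r_H=M_0+c$. This functional is convex, and Eq.~\eqref{epsi} is its Euler-Lagrange equation. The solution of Sec.~\ref{sec32} therefore minimizes it, and the trial function $\psi=-\cos\theta$ gives an upper bound. H\"older's inequality applied to $\int_0^\pi\psi_\theta\,d\theta=2$ gives a lower bound. With a bar denoting the average over the unit sphere,
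\begin{equation}
\frac12\int_{r_H}^\infty\left(\overline{k^{-1/w}}\right)^{-w}dr\;\leq\;{\cal E}\;\leq\;\frac12\int_{r_H}^\infty\overline{k}\,dr. \label{bounds}
\end{equation}
These bounds hold for every subextremal spin and charge. Since $k=r^{-2w}[1+O(a^2/r^2)]$, they differ only at order $a^4$. For $Q=0$ they give
\begin{equation}
{\cal E}=\frac{r_H^{1-2w}}{2(2w-1)}\left[1-\left(w-\frac12\right)\frac{a^2}{r_H^2}+O(a^4)\right].
\end{equation}
The mass formula of \cite{KLLL} has $1-a^2/r_H^2+O(a^4)$ in the bracket. For $w\neq3/2$, the two families thus differ in their mass already at order $\eta a^2$.

A small value of $\eta$ does not mean that the hair is light. Fix any $(c,J,Q)$ and take $\beta=3/4$. The bound $\eta_0$ and the bounds on the unknowns are then uniform for $1/2\leq w\leq1$. For $0<\eta<\eta_0$ and $1/2<w\leq1$, we have
\begin{equation}
E\geq\frac\eta C\int_0^\infty\frac{\sinh x}{\cosh^{2w}x}\,dx=\frac{\eta}{C(2w-1)}.
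\end{equation}
The horizon quantities in Eq.~\eqref{smarr} remain bounded. At fixed $\eta$, it follows that
\begin{equation}
1-\frac{M_I}{M}=1-O(2w-1)\qquad\text{as }w\to\tfrac12^+.
\end{equation}
The hair can therefore carry almost all of the mass while the dominant energy condition holds. Meanwhile, the horizon geometry stays within $O(\eta)$ of any chosen subextremal Kerr-Newman horizon.

\section{Summary and discussions}\label{sec7}

We have constructed a four-parameter family of rotating black holes for each $w>0$. The family contains every subextremal Kerr-Newman black hole, and its nonrotating members are the known static solutions with anisotropic matter. Unlike the NJ geometries, it keeps the equation of state~\eqref{eos} at all subextremal spins and solves the equations of an action that contains no parameter of the solution. For $w>1/2$, the first law and the Smarr relation take their usual forms, with the hair potential given by the energy of the matter.

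The result has some limitations. The metric is not in closed form, and we have not computed $\eta_0$ or shown that it stays positive in the extremal limit. We have constructed only the exterior and its horizon. We use Eq.~\eqref{action} as an effective description of equilibrium matter and make no claim about its time evolution or stability.

The equation of state alone does not fix how the matter rotates. Our action selects matter with zero angular momentum, which is carried along by frame dragging. For this reason, the case $w=1$ is different from a second Maxwell field. Other rotation laws, and the continuation of the family to dense hair at high spin, remain open.

\end{document}
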